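# Instability times of axionic, tachyonic and hybrid D-term strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BPS strings of the axionic D-term model of Blanco-Pillado, Dvali and Redi using the full nonlinear field equations, for all windings and all values of the brane tension. We prove that a compactly supported kick of arbitrarily small energy $\mathcal E$ makes an $s$-string expand by any prescribed factor and drives the dilaton above any prescribed value. We find the exact leading-order law of this expansion, and show that to this order no cylindrically symmetric perturbation of the same energy acts faster. Tachyonic and hybrid strings, whose zero modes have been regarded as frozen, turn out to be unstable too. Their instability times satisfy $\log T\asymp\mathcal E^{-1/3}$ and $\log T\asymp\mathcal E^{-1}$, respectively.

---

The effective theory of a compactified brane–antibrane pair proposed in [1] couples a tachyon and an axion-dilaton to a $U(1)$ gauge field. Its cylindrically symmetric BPS strings carry a tachyon winding $n$ and an axion winding $m$. With $k=m-n$, they are axionic ($s$-strings) if $k\ge1$, tachyonic ($\phi$-strings) if $k<0$, and hybrid if $k=0$. Each family has a real modulus $\kappa$, which for $s$-strings fixes the core radius $R$.

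Achúcarro and Sousa [2] perturbed these strings numerically, adapting Leese's study of semilocal vortices [3]. They saw $s$-strings spread, which suggests decompactification, while $\phi$-strings only oscillated. Their $s$-string data were reliable for $\alpha\gtrsim0.7$, where $\alpha$ is the symmetry breaking scale in Planck units. The model itself is consistent for $\alpha\ll1$.

The zero mode is normalizable only for $k\ge2$. Non-normalizable modes are usually taken to be frozen [1,4,5], or are treated with a cutoff or a modified metric [6,7]. Logarithmically slow relaxation along a flat direction was found in a different vortex model in [8]. Manton's moduli space approximation [9] has been proved for abelian Higgs vortices [10] and for lumps on a torus [11]. Those proofs use a spectral gap, which the massless field of the present model removes. The self-dual degree-one abelian Higgs vortex, which has no size modulus, was recently shown to be asymptotically stable under equivariant perturbations [12].

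Let $T$ be the least time in which a perturbation of energy $\mathcal E$ per unit length can move the core from $\kappa_0$ to $\kappa_1=\kappa_0+\Delta\kappa$. We prove the following as $\mathcal E\to0$, for every $\alpha>0$.

| Family | Instability time | Range |
|---|---|---|
| $s$-strings, $k\ge2$ | $T\sim\mathcal E^{-1/2}\int_{\kappa_0}^{\kappa_1}\sqrt G\,d\kappa$ | any $\Delta\kappa>0$ |
| $s$-strings, $k=1$ | $T\sim(R_1-R_0)\sqrt{\pi\log(1/\mathcal E)/\mathcal E}$ | any $\Delta\kappa>0$ |
| $\phi$-strings | $\log T\asymp\big((\Delta\kappa)^2/\mathcal E\big)^{1/3}$ | small fixed $\Delta\kappa$ |
| hybrid strings | $\log T\asymp(\Delta\kappa)^2/\mathcal E$ | small fixed $\Delta\kappa$ |

Here $G$ is the squared norm of the zero mode, and $\asymp$ means equality up to constant factors. Thus non-normalizability freezes the modulus at spatial infinity but not in the core.

As in [2], we work classically, in flat space and with cylindrical symmetry. We do not show that a single $z$-independent solution expands forever. For $k\ge2$ we give a $z$-dependent solution that does.

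The main tool is an extension of the zero mode to non-BPS configurations, which replaces the missing gap. Using the Bogomolnyi excess together with a localized momentum follows work on wave maps [13,14]. One weak convergence step follows Bornemann's method for constrained mechanical systems [15]. We first construct the static strings, then set up the dynamics, and then treat the tachyonic and axionic cases in turn.

## I. The model

In the rescaled units of [2],

$$
\mathscr L=-|D\phi|^2-\frac{(\partial s)^2}{4\alpha^2s^2}-\frac{\alpha^2}{s^2}(\partial a-A)^2-\tfrac14F^2-\tfrac12\mu^2,\qquad \mu=1-|\phi|^2-\frac1s .
$$

We take $\phi=fe^{in\theta}$, $a=m\theta$ and $A=v\,d\theta$, where $f,s,v$ depend on $(t,r)$, $n,m\ge0$ and $N=\max(n,m)\ge1$. The equations for the phases and the other components of $A$ then hold identically. Define

$$
U=(x_1,x_2,x_3)=\Big(f,\,-\frac{\log s}{2\alpha},\,\frac{v}{\sqrt2\,r}\Big),
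$$

and

$$
(n_1,n_2)=(n,m),\qquad(g_1,g_2)=(f,\alpha/s),\qquad(\rho_1,\rho_2)=(f^2,1/s).
$$

Then $d\rho_j/dx_j=2g_j$. We put $w_j=g_j^2$, $M=2(w_1+w_2)$ and $\gamma_j=dg_j/dx_j$, so that $\gamma_1=1$ and $\gamma_2=2\alpha g_2$.

Sums run over $j=1,2$, and primes denote $\partial_r$. Norms, inner products and integrals without a written measure refer to $L^2(\mathbb R^2)$. Constants $c,C$ depend only on $\alpha,n,m$ and a compact range of moduli.

The kinetic energy is $\|\dot U\|^2$. The static energy density is

$$
\sum\Big(x_j'^2+\frac{w_j(n_j-v)^2}{r^2}\Big)+\frac{v'^2}{2r^2}+\frac{\mu^2}2=|\eta|^2+\frac{D'}r, \tag{1}
$$

where $D=v+\sum\rho_j(n_j-v)$ and

$$
\eta_j=x_j'-\frac{g_j(n_j-v)}r,\qquad \eta_3=\frac{v'/r-\mu}{\sqrt2}.
$$

The Bogomolnyi equations are $\eta=0$. Where $f>0$ we define a local modulus $\chi$, which satisfies

$$
\chi=\log f+\frac s{2\alpha^2}+k\log r,\qquad \chi'=\frac{\eta_1}{g_1}-\frac{\eta_2}{g_2},\qquad\dot\chi=\frac{\dot x_1}{g_1}-\frac{\dot x_2}{g_2}. \tag{2}
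$$

On a BPS string $\chi$ is a constant $\kappa$, equal to half the constant used in [2].

At fixed $r$, the pair $(\chi,\mu)\in\mathbb R\times(-\infty,1)$ determines $f,s>0$ smoothly, with

$$
d\log f=\frac{w_2\,d\chi-d\mu/2}{w_1+w_2},\qquad \frac{ds}{2\alpha^2}=\frac{w_1\,d\chi+d\mu/2}{w_1+w_2}. \tag{3}
$$

In particular, $\log w_j$ is Lipschitz in $(\chi,\mu)$ on $|\mu|\le\frac12$, uniformly in $r$.

The static strings were found numerically and by expansions in [1]. We need the following precise version. Set $\nu=3$ if $k<0$ and $\nu=1$ if $k=0$.

**Lemma 1.** *For each $\kappa$ there is exactly one solution $U_\kappa$ of $\eta=0$ with $\chi=\kappa$, $v=O(r)$ at the axis and $\mu\to0$ at infinity. It has $\mu\ge0$ and energy $2\pi N$, and $v$ increases from $0$ to $N$.*

- *If $k\ge1$, then $s\to1$ and $f\sim(R/r)^k$, where $R^k=e^{\kappa-1/(2\alpha^2)}$.*
- *If $k\le0$, then $w_1\asymp1$ and $w_2\asymp(1+\log r)^{1-\nu}$ on $r\ge1$.*
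- *If $k=0$, then also $N-v=O(1/\log r)$.*

*The family is $C^1$ in $\kappa$, with zero mode*

$$
Z_\kappa=\partial_\kappa U_\kappa=\big(g_1(1-\psi),\,-g_2\psi,\,\psi'/\sqrt2\big),
$$

*where $\psi$ is the unique bounded radial solution of $(-\Delta+M)\psi=2w_1$.*

*Proof.* As for ordinary vortices [16], write $f=e^{\kappa-u}r^n$, $s=2\alpha^2(u-m\log r)$ and $v=ru'$. The equations reduce to

$$
\Delta u=\Phi(r,u):=1-e^{2\kappa-2u}r^{2n}-\frac1{2\alpha^2(u-m\log r)}.
$$

The function $\Phi$ increases with $u$ and is concave in $(\log r,u)$. Its zero $u_0(r)$ is therefore convex in $\log r$, and hence is a subsolution. Since $\Phi\le1$, it remains one if on $r\le1$ we replace it by $\max(u_0,r^2/4-C)$ with $C$ large.

For large $C$, the function $u_+=\frac N2\log(4N+r^2)+C$ satisfies $\Delta u_+\le\frac12\le\Phi(r,u_+)$. Between these barriers $0\le\Phi\le1$, and $\partial_u\Phi=M$ is bounded. Monotone iteration on expanding discs gives a radial solution.

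As $u_0\ge\max(\kappa+n\log r,\,m\log r)$, we have $u=N\log r+O(1)$ at infinity. Since $v'=r\mu\ge0$, it follows that $v\uparrow N$ and $\int\mu=2\pi N$. Together with $\mu'=O(1/r)$ this gives $\mu\to0$, and the asymptotics of $f$ and $s$ follow. The function $N-v$ is decreasing and integrable in $\log r$ at infinity, so it is $O(1/\log r)$. Equation (1) gives the energy.

For the rest, note that a function convex in $\log r$ and bounded near $r=0$ either is constant or tends to $+\infty$. The positive and negative parts of the difference of two solutions are such functions, and are strictly convex where nonzero. So a second solution would have $u-u_\kappa\to\pm\infty$. The upper sign gives $\mu\to1$. With the lower sign, $s>0$ forces $s_\kappa\to\infty$, hence $f_\kappa\to1$ and $f\to\infty$. Both contradict $\mu\to0$.

The same principle gives $0\le u_{\kappa+h}-u_\kappa\le h$ for $h>0$, and the uniqueness of $\psi$. The difference quotients are bounded and solve linear equations with convergent coefficients. They therefore converge in $C^1_{\rm loc}$ to $\psi$, which is continuous in $\kappa$ for the same reason. ∎

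For $k\ge2$ we have $f\in L^2$ and $\psi\in H^1$, so $G(\kappa)=\|Z_\kappa\|^2$ is finite. For $k\le1$ it is infinite, because $|Z_\kappa|^2\ge w_1w_2/(w_1+w_2)$.

## II. Equations of motion

A *configuration* is a $U\in H^1_{\rm loc}(0,\infty)$ that has finite static energy, has $v(0+)=0$, and equals some $U_\kappa$ at large $r$. By (1) and Cauchy–Schwarz,

$$
|v|\le Cr,\qquad|x_j(r)-x_j(\tilde r)|\le C|\log(r/\tilde r)|^{1/2}, \tag{4}
$$

with $C$ controlled by the energy. Also $\sum n_j^2w_j/r$ is integrable in $r$ near $0$. Hence $D\to0$ along a sequence $r\to0$, and the static energy equals $2\pi N+\|\eta\|^2$.

Put $\epsilon=\sqrt{\mathcal E}\le1$. A *solution with excess energy at most $\mathcal E$* is a path of configurations $U(t)$, $t\ge0$, with the following properties. The difference $U(t)-U(0)$ is Lipschitz in $L^2$. The path equals a fixed static string for $r>t+\text{const}$. Its velocity $V=\dot U$ satisfies

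$$
\|V\|^2+\|\eta\|^2\le\mathcal E,\qquad\frac d{dt}\langle V,Y\rangle=\langle V,\dot Y\rangle-\langle\eta,\delta_Y\eta\rangle. \tag{5}
$$

Here $Y$ is any smooth test field vanishing near the axis, and $\delta_Y$ is the first variation along $Y$. By mollification it suffices that $Y$ be bounded in $H^1_{\rm loc}$ and Lipschitz in time in $L^2$.

Such solutions exist for all time, for any initial configuration and any compactly supported $V(0)\in L^2$ obeying the energy bound. To see this, solve on $r>r_0$ with $U(t,r_0)$ held fixed. This is a one-dimensional semilinear wave system with smooth nonlinearity and unit propagation speed. Its conserved energy bounds the $H^1$ norm, so its solution is global. Its excess energy is also conserved, since $D$ is fixed at both ends. As $r_0\to0$, a subsequence converges locally uniformly in $r>0$, with derivatives converging weakly. The limit satisfies (4) and (5).

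We do not need uniqueness, because our statements hold for every solution.

We measure the modulus of the core by $\kappa(t)=\chi(t,1)$, set equal to $-\infty$ if $f(t,1)\le0$. The *instability time* $T$ is the infimum of the times $t$ for which some solution with excess energy at most $\mathcal E$ has $\kappa(0)=\kappa_0$ and $\kappa(t)=\kappa_1$. Part (c) below shows that $\kappa(t)$ does describe the core.

**Lemma 2.** *Configurations with $\|\eta\|\le1$ have the following properties.*

*(a) On $r\ge1$, $|g_j|\le C$ and $|\mu|\le Cr^{-1/2}$. On $r\le1$, $|g_j|\le C\exp\big(C\sqrt{\log(1/r)}\big)$. Each product of the $g_j$ is a uniformly bounded multiplier from $H^1$ to $L^2$, and $-\Delta+M\ge c(1-\Delta)$.*

*(b) On $r\le1$, $|g_j|\le C$ if $n_j\ge1$. If $n_j=0$, then $|x_j(r)-x_j(1)|\le C+\|\eta\|\sqrt{\log(1/r)}$.*

*(c) If $\|\eta\|\to0$ and $\chi(1)\to\kappa\in\mathbb R$ along a sequence, then $U\to U_\kappa$ locally uniformly in $r>0$.*

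*Proof.* (a) Each interval $[r,r+1]$ with $r\ge1$ contains a point where $\mu^2\le C/r$. The pointwise bounds follow from this and (4). The multiplier bound follows by Sobolev embedding. Since $M\ge c$ outside a fixed disc, Poincaré's inequality gives the last claim.

(b) Suppose $n_j\ge1$. On a fixed small disc $|v|\le\frac12$, and there $|\rho_j'|/r$ is at most twice the energy density. So $\rho_j$ is bounded. If $n_j=0$, integrate $x_j'=\eta_j-g_jv/r$ using (4) and (a).

(c) By (4), $f$, $v$ and $x_2-x_2(1)$ converge locally uniformly along a subsequence. Suppose $s(1)\to\infty$. Then $1/s\to0$ locally and $f(1)\to0$. The limiting equation $f'=f(n-v)/r$ gives $f\equiv0$, so $\mu\to1$, contradicting (a). Thus $s(1)$ stays bounded, and the limit solves $\eta=0$ with $\chi=\kappa$. It equals $U_\kappa$ by Lemma 1. ∎

We now extend the zero mode to arbitrary configurations. Fix smooth compactly supported functions $\zeta_1(r),\zeta_2(r)$ with values in $[0,1]$, constant on $r\le1$. Let $\psi\in H^1$ minimize

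$$
\int\sum w_j(\zeta_j-\psi)^2+\tfrac12|\nabla\psi|^2, \tag{6}
$$

and put $\lambda_j=\zeta_j-\psi$. Then $0\le\psi\le1$ and $\Delta\psi+2\sum w_j\lambda_j=0$. For the field $Y=(g_1\lambda_1,g_2\lambda_2,\psi'/\sqrt2)$, direct differentiation gives

$$
\delta_Y\eta_j=\gamma_j\lambda_j\eta_j+g_j\zeta_j',\qquad\delta_Y\eta_3=0. \tag{7}
$$

Apart from the cutoff term, the force along $Y$ is therefore exactly quadratic in $\eta$, however far the string has moved.

To avoid the axis, let $\sigma=1$ for $r\ge1$ and $\sigma=\max(0,1+h\log r)$ for $r\le1$. We take $h=\mathcal E$ if $k\le0$ and $h=\mathcal E^2$ if $k\ge1$. Define

$$
Z=\sigma Y,\qquad p=\langle V,Z\rangle .
$$

**Lemma 3.** *Along a solution $\dot Z=\Lambda V$, where the operator $\Lambda$ depends on $U$ and has norm at most $C$ on $L^2$. Moreover,*

$$
\dot p=\langle V,\Lambda V\rangle-\sum\int\zeta_j'g_j\eta_j+O(\|\eta\|^2+h). \tag{8}
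$$

*Proof.* By Lemma 2(a), $\psi$ is Lipschitz in time with values in $H^1$. Differentiating its equation gives

$$
\begin{gathered}
\Lambda V=\sigma\big(\gamma_1\lambda_1V_1-g_1\varphi,\ \gamma_2\lambda_2V_2-g_2\varphi,\ \varphi'/\sqrt2\big),\\
(-\Delta+M)\varphi=4\sum g_j\gamma_j\lambda_jV_j ,
\end{gathered} \tag{9}
$$

and $\|\varphi\|_{H^1}\le C\|V\|$.

On the support of $\sigma$ we have $\log(1/r)\le1/h$. There Lemma 2(b) gives $|g_1|\le C+\|\eta\|h^{-1/2}$ and $g_2\le C$. For $m=0$ the latter uses $k\le0$, so that $\|\eta\|^2\le h$. Hence $\gamma_2$ is bounded on this support, and $\|\Lambda\|\le C$.

Now test (5) with $Z$, using (7) and $\delta_Z\eta=\sigma\,\delta_Y\eta+\sigma'Y$. On $r\le1$ the $w_j$ are bounded in $L^2$, so integrating the equation for $\psi$ gives $|\psi'|\le C$. Since $\|\sigma'\|^2=2\pi h$,

$$
|\langle\eta,\sigma'Y\rangle|\le C\|\eta\|\big(\sqrt h+\|\eta\|\big).
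$$

This proves (8). ∎

### A. Tachyonic and hybrid strings

**Theorem 1.** *Let $k\le0$ and fix $\kappa_0$. There are $c,C,\delta_0>0$ such that, if $0<|\Delta\kappa|\le\delta_0$, then for all sufficiently small $\mathcal E$,*

$$
c\left(\frac{(\Delta\kappa)^2}{\mathcal E}\right)^{1/\nu}\le\log T\le C\left(\frac{(\Delta\kappa)^2}{\mathcal E}\right)^{1/\nu}.
$$

*The upper bound is achieved by data at rest that differ from $U_{\kappa_0}$ by a smooth perturbation supported in an annulus.*

*Proof.* Bars denote quantities of $U_{\kappa_0}$. Put $W=1/w_1+1/w_2$, so that $\bar W\asymp(1+\log r)^{\nu-1}$ on $r\ge1$.

Let $L$ be large and $\ell=\log L$. Choose a smooth $\beta(r)$ that rises from $0$ to $1$ on $[\ell,2\ell]$, equals $1$ on $[2\ell,L]$, and falls to $0$ on $[L,2L]$. It vanishes elsewhere and satisfies $|\beta'|\le C/r$. Then $\chi_L=-\int_L^{2L}\beta'\chi\,dr$ is a mean of $\chi$ over $[L,2L]$.

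*Step 1: the lower bound.* Suppose $\epsilon\ell^{\nu/2}$ is small and $\kappa(0)=\kappa_0$. As long as $|\chi-\kappa_0|\le1$ on $[1,r]$, we have $w_j\asymp\bar w_j$ there. This follows from Lemma 2(c) on a fixed bounded interval, and from Lemma 2(a) and (3) beyond it. Cauchy–Schwarz in (2) then gives, for $1\le r\le2L$,

$$
|\chi(t,r)-\kappa(t)|\le C\epsilon(1+\log r)^{\nu/2},\qquad|\dot\chi_L|\le C\epsilon\,\ell^{(\nu-1)/2}/L. \tag{10}
$$

Comparing $\kappa$ with $\chi_L$ at times $0$ and $t$, we find

$$
|\chi(t,r)-\kappa_0|\le C\epsilon\ell^{\nu/2}\qquad(0\le t\le L,\ 1\le r\le2L). \tag{11}
$$

These bounds improve the assumed one, so by continuity in $r$ and $t$ they hold throughout. Choosing $\ell$ so that the right side of (11) is $|\Delta\kappa|/2$ gives $T\ge L$, which is the lower bound.

*Step 2: the data.* Let $\delta=2\Delta\kappa$. Let $B$ be a smooth bump supported in $(\frac12,2)$ and equal to $1$ on $[1,\frac32]$. Take

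$$
V=0,\qquad v=\bar v,\qquad\mu=\bar\mu,\qquad\chi=\kappa_0+\delta\,B(\log r/\ell).
$$

Then $\eta_3=0$, and the perturbation lies in $\sqrt L<r<L^2$. Writing $q=\sum g_j\eta_j$, we have the algebraic identities

$$
(w_1+w_2)(\eta_1^2+\eta_2^2)=w_1w_2\chi'^2+q^2,\qquad\chi'=\frac q{w_1}-Wg_2\eta_2. \tag{12}
$$

For our data, $\mu'=\bar\mu'$ gives $q=\sum(\bar w_j-w_j)(n_j-\bar v)/r$. If $k<0$, then (3) gives $|w_j-\bar w_j|\le C|\delta|\bar w_2\le C|\delta|\ell^{-2}$. If $k=0$, then $|w_j-\bar w_j|\le C|\delta|$ and $|n_j-\bar v|\le C/\ell$.

In both cases $q^2$ and $w_1w_2\chi'^2$ are at most $C\delta^2\ell^{-\nu-1}r^{-2}$. So the excess energy is at most $C_0\delta^2\ell^{-\nu}$. Given $\mathcal E$, we fix $L$ by

$$
\mathcal E=C_0\delta^2\ell^{-\nu}. \tag{13}
$$

*Step 3: the core moves.* Here $o(1)$ refers to $L\to\infty$ at fixed small $\delta$. By (13), Step 1 applies, and (10) gives for $t\le L$

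$$
\int\beta\chi'\,dr=\kappa_0+\delta-\kappa(t)+o(1).
$$

On the support of $\beta$ we have $\chi-\kappa_0=O(\delta)$ and $\mu-\bar\mu=o(1)$. Hence $w_j/\bar w_j=1+O(\delta)$ there, once $L$ is large. Replacing $w_1$ and $W$ by their static values in the second identity of (12) changes the integral by at most $C|\delta|\epsilon\ell^{\nu/2}\le C\delta^2$. Thus

$$
\kappa_0+\delta-\kappa(t)=\int\frac{\beta q}{\bar w_1}\,dr-\int\beta\bar Wg_2\eta_2\,dr+O(\delta^2)+o(1). \tag{14}
$$

We estimate the averages of the two integrals over $0\le t\le L$.

For the first, test (5) with $Y=(0,0,\beta/(r\bar w_1))$. Then

$$
\langle\eta,\delta_Y\eta\rangle=2\pi\sqrt2\int\frac{\beta q}{\bar w_1}\,dr+2\pi\int\eta_3\Big(\frac\beta{\bar w_1}\Big)'dr .
$$

The last term is $O(\epsilon)$, because $|(\beta/\bar w_1)'|\le C/r$. Also $|\langle V,Y\rangle|\le C\epsilon\sqrt\ell$. So the first integral in (14) has average $o(1)$.

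For the second, use Lemma 3 with

$$
\zeta_1=0,\qquad\zeta_2(r)=\frac1J\int_r^\infty\beta\bar W\,\frac{d\tilde r}{\tilde r},\qquad J=\int_0^\infty\beta\bar W\,\frac{dr}r\asymp\ell^\nu .
$$

It gives

$$
2\pi\int\beta\bar Wg_2\eta_2\,dr=J\dot p+O(J\mathcal E)=J\dot p+O(\delta^2).
$$

On $[\sqrt L,2L]$ we have $\zeta_2\le C\ell^{-1}\log(2L/r)$. Comparing with $\psi=0$ in (6) shows that

$$
\|Z\|^2\le\int w_2\zeta_2^2\le CL^2\ell^{-\nu-1}.
$$

Therefore $J|p|/L\le C|\delta|\ell^{-1/2}$, and the second integral in (14) has average $O(\delta^2)+o(1)$.

We conclude that

$$
\frac1L\int_0^L\kappa(t)\,dt=\kappa_0+\delta+O(\delta^2)+o(1).
$$

For small $\delta_0$ and large $L$, the continuous function $\kappa(t)$ must reach $\kappa_0+\delta/2=\kappa_1$ by time $L$. With (13), this is the upper bound. ∎

The exponentially long lower bound is consistent with the absence of drift in the $\phi$-string runs of [2].

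### B. Axionic strings

Let $k\ge1$, and now write $\ell=\log(1/\epsilon)$. We define a distance $d$, a rate $\omega$ and a cutoff radius $L$ by

$$
\begin{aligned}
k\ge2:&\quad d(\kappa)=\int_{\kappa_0}^\kappa\sqrt{G(\tilde\kappa)}\,d\tilde\kappa,&&\omega=\epsilon,&&L=\epsilon^{-2/3};\\
k=1:&\quad d(\kappa)=R(\kappa)-R(\kappa_0),&&\omega=\epsilon/\sqrt{2\pi\ell},&&L=\ell^{1/4}/\epsilon .
\end{aligned}
$$

In both cases $L^{-k}=o(\epsilon)$. Let $\zeta$ be a fixed smooth decreasing function of $r/L$, equal to $1$ for $r\le L$ and to $0$ for $r\ge2L$.

The *kicked string* has $U(0)=U_{\kappa_0}$ and $\|V(0)\|^2=\mathcal E$. Its initial velocity is a positive multiple of $\zeta Z_{\kappa_0}$ if $k\ge2$, and of $(\zeta f,0,0)$ if $k=1$.

**Theorem 2.** *Fix any $\kappa_1>\kappa_0$. As $\mathcal E\to0$, every solution with excess energy at most $\mathcal E$ that starts from the kicked string satisfies*

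$$
U(t)-U_{d^{-1}(\omega t)}\to0,
$$

*uniformly for $0\le\omega t\le d(\kappa_1)$ and for $r$ in compact subsets of $(0,\infty)$. To leading order no solution is faster: $\omega T\to d(\kappa_1)$.*

*Proof.* We follow a solution while $\kappa(t)\in[\kappa_0-1,\kappa_1+1]$ and $\omega t\le d(\kappa_1)$. All estimates are uniform on this interval.

*Step 1: the tail.* The function $X=fe^{s/2\alpha^2}r^k$ satisfies

$$
X'=r^ke^{s/2\alpha^2}(\eta_1-f\eta_2/g_2).
$$

As long as $s\le C$ on $[1,r]$, Cauchy–Schwarz gives $|X(r)-e^\kappa|\le C\|\eta\|r^k$.

Fix $r_*$ so that $|\mu|\le\frac14$ and $e^\kappa r^{-k}\le\frac14$ for $r\ge r_*$. On $[1,r_*]$, $s$ is bounded by Lemma 2(c). Beyond $r_*$ the estimate on $X$ gives $|f|\le\frac12$, hence $s\le2$. By continuity it holds for all $r\ge1$. Using $1/s=1-\mu-f^2$, we obtain

$$
f=(R/r)^k\big(1+O(r^{-1/2})\big)+O(\|\eta\|)\qquad(r\ge1), \tag{15}
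$$

where $R=R(\kappa(t))$. In particular,

$$
\Big|\int\zeta'f\eta_1\Big|\le C\|\eta\|\big(L^{-k}+\|\eta\|\big)\le C\|\eta\|^2+o(\mathcal E). \tag{16}
$$

*Step 2: the test field.* Use Lemma 3 with $(\zeta_1,\zeta_2)=(\zeta,0)$, and put $Q=\|Z\|^2$.

Let $k=1$. By (15), $\|\zeta f^2\|\le C$, so $\|\psi\|_{H^1}\le C$. Since $\epsilon L=\ell^{1/4}$, it follows that

$$
\|Z-(\zeta f,0,0)\|\le C,\qquad Q\sim\int\zeta f^2\sim2\pi R^2\ell. \tag{17}
$$

Now put $V=Z$ in (9). As $|\lambda_1|\le\zeta+\psi$, we get $\|\varphi\|_{H^1}\le C$. Up to terms of bounded norm, $\Lambda Z-Z$ has the single component $(\sigma\lambda_1-1)\sigma\lambda_1f$. This has bounded norm on $r<1$. It is at most $2|f|$ on $L<r<2L$, and at most $2\psi|f|$ elsewhere. Therefore

$$
\|\Lambda Z-Z\|\le C\ell^{1/4}. \tag{18}
$$

Let $k\ge2$, and consider a sequence with $\epsilon\to0$ and $\chi(1)\to\kappa$. Lemma 2, (15) and $\epsilon L\to0$ give $\zeta f\to f_\kappa$ in $L^2$. The $g_j$ converge pointwise and are dominated as in Lemma 2(a). Uniform coercivity of $-\Delta+M$ then gives convergence in $H^1$, first of $\psi$ and next of the $\varphi$ in (9) with $V=Z$. Hence

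$$
Z\to Z_\kappa\ \text{ in }L^2,\qquad Q\to G(\kappa),\qquad\Lambda Z\ \text{ converges in }L^2. \tag{19}
$$

The same argument shows that $G$ is continuous.

*Step 3: the energy outside the zero mode.* Define

$$
b=p/Q,\qquad V^\perp=V-bZ,\qquad H=\mathcal E-p^2/Q.
$$

Then $H\ge\|V^\perp\|^2+\|\eta\|^2$ by (5), and $|b|\le\epsilon/\sqrt Q\le C\omega$. We have $\dot H=-2b\dot p+b^2\dot Q$ and $\dot Q=2\langle Z,\Lambda V\rangle$. On inserting (8), the terms containing $\Lambda$ combine to $-2b\langle V^\perp,\Lambda V\rangle$. With (16), this gives

$$
\dot H\le C\omega\big(H+o(\mathcal E)\big)-2b^2\langle V^\perp,\Lambda Z\rangle. \tag{20}
$$

For the kicked string, (17) or (19) shows that $p(0)>0$ and $H(0)=o(\mathcal E)$.

*Step 4: the case $k=1$.* Since $V^\perp$ is orthogonal to $Z$, (18) bounds the last term of (20) by

$$
C\omega^2\ell^{1/4}\sqrt H\le C\omega\big(H+\mathcal E\ell^{-1/2}\big).
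$$

For the kicked string, Gronwall's inequality gives $H=o(\mathcal E)$. By continuity of $p$, we get $p=(1+o(1))\,\epsilon\sqrt Q$.

Define $\tilde R>0$ by $2\pi\ell\tilde R^2=\int\zeta f^2$. By (17), $\tilde R=R+o(1)$ and

$$
\frac{d\tilde R}{dt}=\frac{p+O(\epsilon)}{2\pi\ell\tilde R}.
$$

For the kicked string this equals $(1+o(1))\omega$. For any solution its absolute value is at most $(1+o(1))\omega$, because $|p|\le\epsilon\sqrt Q$.

*Step 5: the case $k\ge2$.* Take any sequence of solutions with $\epsilon\to0$, and set $\tau=\epsilon t$. Since $\|\partial_\tau U\|\le1$ and $U$ is bounded in $H^1_{\rm loc}$, the sequence is locally equicontinuous in $(\tau,r)$. Pass to a subsequence along which the $\tau$-intervals converge. It suffices to work on compact subintervals and to recover the final endpoint by equicontinuity.

By Lemma 2(c), a further subsequence converges to $U_{\kappa(\tau)}$. The limit path is Lipschitz in $L^2_{\rm loc}$ and $Z_\kappa\ne0$, so $\kappa(\tau)$ is Lipschitz. Consequently

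$$
V/\epsilon\rightharpoonup\kappa_\tau Z_\kappa\qquad\text{weakly in }L^2(d\tau\,d^2x).
$$

Lower semicontinuity gives $G\kappa_\tau^2\le1$ almost everywhere.

By (8) and (16), $\dot p=O(\mathcal E)$, so $p/\epsilon$ is uniformly Lipschitz in $\tau$. By (19) its uniform limit is $G\kappa_\tau$. Thus $b/\epsilon\to\kappa_\tau$ boundedly, and $V^\perp/\epsilon\rightharpoonup0$. Since $\Lambda Z$ converges strongly,

$$
\int_0^t b^2\langle V^\perp,\Lambda Z\rangle\,dt=\mathcal E\int_0^{\epsilon t}(b/\epsilon)^2\langle V^\perp/\epsilon,\Lambda Z\rangle\,d\tau=o(\mathcal E).
$$

This is uniform in $t$, because the last integrand is bounded.

For the kicked string, integrating (20) and applying Gronwall's inequality gives $H=o(\mathcal E)$. So $G\kappa_\tau^2=1$, and $\kappa_\tau>0$ because $p$ cannot change sign. The limit is therefore the same for every subsequence.

*Conclusion.* In both cases the kicked string obeys $d(\kappa(t))=\omega t+o(1)$. It cannot leave $[\kappa_0-1,\kappa_1+1]$ before $\omega t=d(\kappa_1)$, and Lemma 2(c) gives the stated convergence. Applying this with a slightly larger $\kappa_1$ gives $\limsup\omega T\le d(\kappa_1)$.

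Conversely, any solution that goes from $\kappa_0$ to $\kappa_1$ contains a passage between them that stays inside $[\kappa_0,\kappa_1]$. The speed bounds of Steps 4 and 5, applied to this passage, give $\liminf\omega T\ge d(\kappa_1)$. ∎

For the $n=0$, $m=1$ string of [2], and for every string with $k=1$, the theorem says that

$$
R(t)=R_0+t\sqrt{\frac{\mathcal E}{\pi\log(1/\mathcal E)}}+o(1).
$$

The growth is linear, as observed in [2]. The next result shows what the expansion does to the dilaton and the flux, and how it depends on $\alpha$.

**Proposition 3.** *As $R\to\infty$ at fixed $r/R$, the $s$-string profiles converge to $f^2=1-1/s=y$, where*

$$
(r/R)^2=y^{-1/k}\exp\Big(-\frac y{k\alpha^2(1-y)}\Big). \tag{21}
$$

*On any fixed disc, $s\to\infty$ uniformly and the flux is at most $2\pi n+o(1)$. For $k\ge2$,*

$$
\frac{k^2G}{R^2}\to I=\pi k\int_0^1y^{-1/k}\exp\Big(-\frac y{k\alpha^2(1-y)}\Big)dy. \tag{22}
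$$

*Proof.* Since $\mu\ge0$ and $\int\mu=2\pi m$, we have $\mu\to0$ in measure as a function of $r/R$. Setting $\mu=0$ in $\chi=\kappa$ gives (21).

The function $s/2\alpha^2$ is convex in $\log r$ with slope $v-m$. The convergence is therefore locally uniform and extends to $v$. The limit of $v$ is $(nw_1+mw_2)/(w_1+w_2)$, which tends to $n$ as $r/R\to0$. Since $v$ is increasing, the flux bound follows.

By (3) and $\mu\ge0$, $s$ lies above its limiting profile and $f$ lies below. The first fact gives $s\to\infty$ on fixed discs.

Finally, $G$ is the minimum of (6) with $(\zeta_1,\zeta_2)=(1,0)$. After rescaling by $R$ and dividing by $R^2$, the gradient term carries a factor $R^{-2}$. Hence $G/R^2$ tends to $\int w_1w_2/(w_1+w_2)$, evaluated on (21) with $R=1$. The lower bound follows from Fatou's lemma, and the upper bound from smooth compactly supported trial functions. By (3), that profile satisfies $ry'=-2kw_1w_2/(w_1+w_2)$. The integral therefore equals $(\pi/k)\int_0^1r^2\,dy$. ∎

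Theorem 2 and Proposition 3 show that an arbitrarily weak kick raises $s$ above any given value on any given annulus. It also expels at least $k$ units of flux from any given disc, up to an arbitrarily small error. For $n=0$ this is all the flux.

For $k\ge2$, taking first $\mathcal E\to0$ and then $R$ large, the core speed is $\sqrt{\mathcal E/I}$. Rescaling $y$ in (22) gives

$$
I\sim\pi k\,\Gamma(1-1/k)\,(k\alpha^2)^{1-1/k}\qquad(\alpha\to0).
$$

So at fixed $\mathcal E$, lowering $\alpha$ increases this speed for $k\ge2$ and leaves it unchanged for $k=1$. However, by (21) the region where the dilaton exceeds a value $S>1$ has radius

$$
r_S\sim R\,(1-1/S)^{-1/(2k)}\exp\Big(-\frac{S-1}{2k\alpha^2}\Big).
$$

Decompactification thus slows down at low brane tension, as [2] anticipated. The suppression is exponential in $1/\alpha^2$, and the rate is nonzero for every $\alpha>0$.

Lastly, if $z$-dependence is allowed, $\partial_t^2$ is replaced by $\partial_t^2-\partial_z^2$ in the equations for $U$. As with travelling waves on ordinary strings [17], $U_{\kappa(t-z)}$ is then an exact solution for any $C^1$ function $\kappa$. For $k\ge2$, choose

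$$
R=R_0\ \ \text{for }t\le z,\qquad R=R_0\big(1+\delta^2(t-z)^2\big)^{1/6}\ \ \text{for }t\ge z.
$$

By (22), the excess energy of the whole string is $2\int(k^2G/R^2)(\partial_zR)^2dz=O(\delta)$. Yet $s\to\infty$ at every point of space as $t\to\infty$. This solution decompactifies permanently with arbitrarily small total excess energy, although its initial radius grows without bound as $z\to-\infty$.
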